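\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\vac}{|0\rangle}
\newcommand{\no}[1]{{:}#1{:}}

\title{Free fields and the conformal limit of the\\ Calogero--Sutherland Model with $\gl_{m|n}$ spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hamiltonian and the Yangian symmetry of the spin Calogero--Sutherland Model are constructed on the Fock space of $m$ complex fermions and $n$ bosonic $\beta\gamma$ pairs, for every complex coupling. The full monodromy matrix is expressed through the resolvent of a finite matrix of oscillator bilinears. At irrational coupling the Fock space is decomposed into pairwise non-isomorphic irreducible representations of $Y(\gl_{m|n})$, with simple Gelfand--Zetlin spectrum. For $n\ge1$ and $m+n\ge2$ this condition is sharp: complete reducibility fails at every rational coupling. At every non-zero rational coupling, positive or negative, the Hamiltonian has Jordan blocks in every charge sector.
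\end{abstract}

\section{Introduction}

The Calogero--Sutherland Model with spin has a Yangian symmetry at any finite number of particles \cite{BGHP}. A related symmetry organizes the level-1 modules of $\widehat{\mathfrak{sl}}_2$ into multiplets of the Haldane--Shastry Hamiltonian \cite{HHTBP,BPS}. Uglov \cite{U1} connected these facts by means of semi-infinite wedges. He obtained the Hamiltonian and the Yangian on the Fock space of two complex fermions, and decomposed this space into irreducible representations when the coupling $\alpha$ is not rational.

The fermionic theory has since been developed for any number of colours. The decomposition and its Gelfand--Zetlin basis were found in \cite{TU,U2}; there, no positive coupling is exceptional. The action was extended to the affine Yangian in \cite{Ko}. Projective limits, with vertex operator formulas for all Yangian generators, were constructed in \cite{KMS,KM}.

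Less is known when bosonic colours are present. The finite Model has the super Yangian as its symmetry \cite{AK}, and the level-1 modules of $\widehat\gl_{m|n}$ have a free field realization \cite{KW}. Ueda's evaluation map \cite{Ue} expresses Yangian generators through currents, but ties the parameter to the level. The closest work is that of Bezerra and Mukhin \cite{BM}. For $m\ne n$, $m+n\ge3$ and generic parameters they define Fock modules of the quantum toroidal superalgebra by explicit matrix elements in an eigenbasis of the Cartan currents. A definition of this kind does not show what happens at special parameters, where the eigenbasis may cease to exist.

Here we construct the Model on the free field space itself, for all $m,n,\alpha$, and determine when the decomposition holds. Let $F$ be the Fock space of $m$ fermions and $n$ $\beta\gamma$ pairs. Let $F^{(M)}$ be its sector of charge $M$, and $F_{M,d}\subset F^{(M)}$ the subspace of energy $d$. Put $t=m-n$. The results are as follows.

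\begin{itemize}
\item[(A)] For every $\alpha\in\C$, formulas (\ref{TF}) and (\ref{HF}) define on $F$ an action of $Y(\gl_{m|n})$ and a Hamiltonian $H$ commuting with it. Both preserve $F_{M,d}$ and are polynomial in $\alpha$.
\item[(B)] Suppose that $r\alpha\notin\Z$ for all integers $1\le r\le 2d$. Then $F_{M,d}$ is a direct sum of pairwise non-isomorphic irreducible representations, labelled by occupation numbers. They are the tensor products (\ref{std}), $H$ acts on them by the scalars (\ref{En}), and the Gelfand--Zetlin subalgebra has simple spectrum.
\item[(C)] Let $n\ge1$ and $m+n\ge2$. Then $F$ is completely reducible if and only if $\alpha\notin\mathbb Q$. If $\alpha$ is rational and non-zero, no sector $F^{(M)}$ is completely reducible. If $\alpha$ is rational and $(\alpha,t)\ne(0,0)$, then $H$ is not diagonalizable on any $F^{(M)}$. If in addition $\alpha<0$ or $\alpha>-t$, its Jordan blocks on each $F^{(M)}$ have unbounded size.
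\end{itemize}
The decomposition of \cite{U1} is the case $(m,n)=(2,0)$ of (B). The failure at positive couplings in (C) has no fermionic counterpart.

Bosonic levels cannot be filled, so for $n\ge1$ the space $F$ is not a limit of finite wedge products. Our approach is to regard the finite Models, for all particle numbers at once, as a homomorphism from the Yangian to a Clifford--Weyl algebra. This algebra is then represented on the chiral vacuum, and the cutoff on momenta is removed. The term ``conformal limit'' is used in this sense. The stabilization in the cutoff follows the idea of \cite{U1,U2}. Resolvent formulas of the type we use occur in \cite{KN,NS,KMS}.

Section 2 treats the finite Model. Section 3 proves (A), and also gives the formulas in currents and the Haldane--Shastry reduction. Sections 4 and 5 prove (B) and (C).

\section{The finite Model and the Clifford--Weyl algebra}

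In this section we recall the Model with finitely many particles and rewrite its Hamiltonian and monodromy matrix in oscillators. We then extract a triangular structure on which the rest of the paper relies.

\subsection{Preliminaries}

The colours $a=1,\dots,m+n$ have parity $|a|=0$ for $a\le n$ (bosons) and $|a|=1$ for $a>n$ (fermions). Let $U$ be the superspace with this basis, $e_{ab}$ its matrix units, and $P$ the graded permutation. Brackets are supercommutators. The symbol $\theta(\cdot)$ equals $1$ if its argument is true and $0$ otherwise.

The Yangian $Y=Y(\gl(U))\cong Y(\gl_{m|n})$ \cite{Na,G2} is generated by the coefficients of $T_{ab}(u)=\delta_{ab}+\sum_{r\ge1}T^{(r)}_{ab}u^{-r}$, with the relations
\[
(u-v)[T_{ab}(u),T_{cd}(v)]=(-1)^{|a||b|+|a||c|+|b||c|}\bigl(T_{cb}(u)T_{ad}(v)-T_{cb}(v)T_{ad}(u)\bigr).
\]
Equivalently, $\sum e_{ba}\otimes T_{ab}(u)$ obeys the RTT relation with $R(u)=1+P/u$. We write $T(u)$ for the ordinary matrix $(T_{ab}(u))$. Tensor products of modules correspond to products of these matrices.

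Let $K_{ij}$ exchange the variables $z_i,z_j$ in $\C[z_1^{\pm1},\dots,z_N^{\pm1}]$. Put
\begin{gather*}
\rho_{ij}=\frac{z_i}{z_i-z_j}(1-K_{ij}),\qquad
D_i=\alpha z_i\p_{z_i}+\sum_{j\ne i}\rho_{ij},\qquad
\hat D_i=D_i+\sum_{j<i}K_{ij},\\
h_{ij}=\frac{z_i+z_j}{z_i-z_j}(z_i\p_{z_i}-z_j\p_{z_j})-\frac{2z_iz_j}{(z_i-z_j)^2}(1-K_{ij}),\qquad
H_N=\alpha\sum_i(z_i\p_{z_i})^2+\sum_{i<j}h_{ij}.
\end{gather*}
The following facts are standard \cite{Po,BGHP,U2}. One has $K_{ij}D_i=D_jK_{ij}$. The $\hat D_i$ commute with each other, and symmetric polynomials in them commute with all $K_{ij}$. Finally,
\[
\sum_i\Bigl(\hat D_i-\frac{N-1}2\Bigr)^2=\alpha H_N+\frac{N(N^2-1)}{12}.
\]
Hence $H_N$ commutes with all $D_i$ and $K_{ij}$, for $\alpha\ne0$ and by continuity for $\alpha=0$.

The states of the Model are the vectors of $\C[z_1^{\pm1},\dots,z_N^{\pm1}]\otimes U^{\otimes N}$ fixed by all $K_{ij}P_{ij}$. The Yangian acts on them, commuting with $H_N$, by
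\begin{equation}\label{TN}
T_{ab}(u)=\delta_{ab}+(-1)^{|a|}\sum_i e^{(i)}_{ab}R_i,\qquad R_i=(u+D_i)^{-1}.
\end{equation}
We recall the argument of \cite{BGHP}, to show that it does not depend on parities. The product
\[
S_i=\Bigl(1+\frac{P_{01}}{u+\hat D_1}\Bigr)\cdots\Bigl(1+\frac{P_{0i}}{u+\hat D_i}\Bigr)
\]
obeys the RTT relation, by the Yang--Baxter equation. It suffices to show that $S_iv=(1+\sum_{j\le i}P_{0j}R_j)v$ when $v$ is symmetric in the first $i$ particles. For such $v$ and $j<i$ we have $P_{0j}P_{0i}R_jv=P_{0i}R_jP_{ij}v=P_{0i}K_{ij}R_iv$. By induction,
\[
S_{i-1}P_{0i}v=P_{0i}\Bigl(u+D_i+\sum_{j<i}K_{ij}\Bigr)R_iv=(u+\hat D_i)P_{0i}R_iv .
\]
The claim follows, since $S_i=S_{i-1}+(u+\hat D_i)^{-1}S_{i-1}P_{0i}$.

\subsection{The monodromy matrix and the Hamiltonian in oscillators}

On monomials one has
\begin{equation}\label{mono}
\begin{aligned}
\rho_{12}\,z_1^lz_2^j&=\sum_k\bigl(\theta(k\le l)-\theta(k\le j)\bigr)z_1^kz_2^{j+l-k},\\
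h_{12}\,z_1^lz_2^j&=(l-j)z_1^lz_2^j+2\sum_{r=1}^{l-j-1}(l-j-r)z_1^{l-r}z_2^{j+r}\qquad(l\ge j).
\end{aligned}
\end{equation}
We call the exponents \emph{levels}. The new levels in (\ref{mono}) lie between the old ones. So the Model can be restricted to any finite interval of levels $W\subset\Z$.

Let $\cA_W$ be the Clifford--Weyl algebra generated by $x_{ak},\p_{ak}$ ($k\in W$), of parity $|a|$, with $[\p_{ak},x_{bl}]=\delta_{ab}\delta_{kl}$. The sum over $N$ of the restricted spaces of states is the space of polynomials in the $x_{ak}$. The algebra $\cA_W$ acts faithfully on it.

Let $X_k$ be the column $((-1)^{|a|}x_{ak})_a$ and $\p_k$ the row $(\p_{ak})_a$. Introduce the matrices $A_k=X_k\p_k$ and the even elements $E_{kl}=\sum_ax_{ak}\p_{al}$. Then
\begin{equation}\label{basic}
[E_{ij},E_{kl}]=\delta_{jk}E_{il}-\delta_{il}E_{kj},\qquad
\p_kX_l=E_{lk}-t\delta_{kl},\qquad A_k^2=(E_{kk}-1-t)A_k .
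\end{equation}

The operators $\p_{bl}$ single out the first particle of a symmetric state. By (\ref{mono}), $D_1$ acts on the level of this particle, and on the remaining particles, by the matrix
\begin{equation}\label{Lax}
\cL_{kl}=\alpha k\,\delta_{kl}+\sum_{j\in W}\bigl(\theta(k\le l)-\theta(k\le j)\bigr)E_{j+l-k,\,j},\qquad k,l\in W.
\end{equation}
Multiplication by $x_{ak}$ restores the symmetry. Therefore (\ref{TN}) and $H_N$ become
\begin{align}
T^W(u)&=1+\sum_{k,l\in W}X_k\bigl((u+\cL)^{-1}\bigr)_{kl}\,\p_l,\label{TW}\\
H^W&=\alpha\sum_kk^2E_{kk}+\sum_{j<l}(l-j)E_{jj}E_{ll}+2\sum_{j<l}\sum_{r=1}^{l-j-1}(l-j-r)E_{l-r,l}E_{j+r,j}.\label{HW}
\end{align}
By faithfulness, \emph{the Yangian relations for $T^W(u)$ and the relation $[H^W,T^W(u)]=0$ are identities in $\cA_W$.} They hold in every $\cA_W$-module.

\subsection{Triangular structure}

Give $x_{ak}$ the weight $\epsilon_k$ and $\p_{ak}$ the weight $-\epsilon_k$. Write $\mu\preceq\nu$ if
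\begin{equation}\label{order}
\nu-\mu=\sum_kc_k(\epsilon_{k-1}-2\epsilon_k+\epsilon_{k+1})
\end{equation}
with non-negative integers $c_k$, almost all zero. These integers are unique.

Assign the weight $\epsilon_k+\epsilon_i-\epsilon_l-\epsilon_j$ to a term $E_{ij}$ of $\cL_{kl}$, and weight zero to the term $\alpha k$. These weights add up correctly in (\ref{TW}). Each is $\preceq0$, because $k$ and $i$ lie between $j$ and $l$. Hence all terms of $T^W(u)$ have weight $\preceq0$. The same is true of $H^W$. In particular, both commute with $\sum E_{kk}$ and $\sum kE_{kk}$.

Let $s$ be the lowest level of $W$, and $W'=W\setminus\{s\}$. We claim that
\begin{equation}\label{split}
T^W(u)=T^{W'}(u+E_{ss})\Bigl(1+\frac{A_s}{u+\alpha s}\Bigr)+(\text{terms which lower }E_{ss}).
\end{equation}
The coefficient of $\epsilon_s$ in a weight $\preceq 0$ is never positive. So it is enough to keep those terms of $\cL$ in which this coefficient is zero. For $k,l>s$ they are
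\[
\cL_{ss}=\alpha s,\qquad \cL_{sl}=0,\qquad \cL_{ks}\to-E_{sk}=-\p_kX_s,\qquad
\cL_{kl}\to\cL^{W'}_{kl}+\delta_{kl}E_{ss}.
\]
Inverting the resulting block triangular matrix in (\ref{TW}) gives (\ref{split}). By iteration, the weight zero part of $T^W(u)$ is
\begin{equation}\label{prod}
\prod_{k\in W}\Bigl(1+\frac{A_k}{u+\eta_k}\Bigr),\qquad \eta_k=\alpha k+\sum_{j\in W,\ j<k}E_{jj}.
\end{equation}
Here and below the levels in such a product decrease from left to right.

\section{The Fock space and the conformal limit}

We now represent the identities of Section 2 on the chiral vacuum and remove the dependence on $W$. Afterwards we express the first generators through currents and consider the Haldane--Shastry point.

\subsection{The Fock space}

The space $F$ is generated by the oscillators of all levels from a vector $\vac$ with
\[
\p_{ak}\vac=0\quad(k\ge0),\qquad x_{ak}\vac=0\quad(k<0).
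\]
Thus $x_{ak}$ with $k\ge0$ creates a particle, and $\p_{ak}$ with $k<0$ creates a hole. On an unexcited level $k<0$ one has $E_{kk}=t$ and $A_k=-1$. Accordingly we set
\[
\no{E_{kl}}=E_{kl}-t\,\delta_{kl}\theta(k<0),\qquad \no{X_k\p_l}=X_k\p_l+\delta_{kl}\theta(k<0).
\]

The \emph{occupation numbers} $\nu_k=\no{E_{kk}}$ satisfy $\nu_k\ge0$ for $k\ge0$ and $\nu_k\le0$ for $k<0$. Let $F(\nu)$ be their joint eigenspace. It is the tensor product of the supersymmetric powers $S^{\nu_k}U$ ($k\ge0$) and $S^{-\nu_k}U^*$ ($k<0$). We call $\nu=\sum\nu_k\epsilon_k$ \emph{admissible} if $F(\nu)\ne0$. For $n\ge1$ the sign conditions are the only restriction.

The charge and the energy are $B_0=\sum\nu_k$ and $L_0=\sum(k+\frac12)\nu_k$. Their joint eigenspaces $F_{M,d}$ are finite-dimensional. Put $W_\ell=\{-\ell,\dots,\ell-1\}$. If $\ell>d-\frac12$, all excitations in $F_{M,d}$ lie in $W_\ell$. Then $T^{W_\ell}(u)$ and $H^{W_\ell}$ preserve $F_{M,d}$.

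\subsection{Action of the Yangian and of the Hamiltonian}

Put $\gamma=\alpha+t$. On $F_{M,d}$ define
\begin{equation}\label{TF}
T(u)=\prod_{k=-\ell}^{-1}\frac{u+\gamma k}{u+\gamma k-1}\;\cdot\;T^{W_\ell}(u-t\ell),\qquad \ell>d-\tfrac12 .
\end{equation}
A shift of $u$ and a scalar factor preserve the Yangian relations. It remains to show that (\ref{TF}) does not depend on $\ell$.

Adding the level $\ell$ changes nothing. This level is empty in the initial state, and by (\ref{mono}) no term can put a particle on it. Now add the level $s=-\ell-1$. The terms of (\ref{split}) which lower $E_{ss}$ would produce a state of energy $d$ with a hole at $s$. There is no such state, so these terms vanish. In the first term $E_{ss}=t$ and $A_s=-1$. Therefore, on $F_{M,d}$,
\[
T^{W_{\ell+1}}(u-t\ell-t)=T^{W_\ell}(u-t\ell)\,\frac{u+\gamma s-1}{u+\gamma s},
\]
as required. The choice $\ell=0$ gives $T(u)\vac=\vac$.

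The Hamiltonian is
\begin{gather}
H=\cE(\nu)+2\sum_{j<l}\sum_{r=1}^{l-j-1}(l-j-r)E_{l-r,l}E_{j+r,j},\label{HF}\\
\cE(\nu)=\sum_kk(k+1)\bigl(\alpha+t\,\theta(k<0)\bigr)\nu_k+\sum_{j<l}(l-j)\nu_j\nu_l .\label{En}
\end{gather}
On $F_{M,d}$ the terms of (\ref{HF}) with $l\ge\ell$ vanish, since level $l$ is empty. Those with $j<-\ell$ vanish, since they would leave a hole at $j$. In the diagonal part of (\ref{HW}) substitute $E_{kk}=\nu_k+t\theta(k<0)$ and use
\[
\sum_{j=-\ell}^{-1}|k-j|=\ell k+\tfrac12\ell(\ell+1)+k(k+1)\,\theta(k<0)\qquad(k\ge-\ell).
\]
This shows that $H-H^{W_\ell}$ is a scalar on $F_{M,d}$. Hence $H$ commutes with $T(u)$, and (A) is proved. For $(m,n)=(2,0)$, the operator (\ref{HF}) is the Hamiltonian of \cite{U1}, up to $z\mapsto z^{-1}$ and terms depending only on $M$ and $d$.

The Hamiltonian has a particle--hole symmetry. Consider the automorphism
\[
x_{ak}\mapsto\p_{a,-1-k},\qquad \p_{ak}\mapsto-(-1)^{|a|}x_{a,-1-k}.
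\]
It preserves the vacuum conditions, so it is implemented by a linear automorphism of $F$. The anti-automorphism $x_{ak}\leftrightarrow\p_{ak}$ is the transposition with respect to a non-degenerate form on $F$, in which the monomials are orthogonal. The composition of the two sends $\no{E_{kl}}$ to $-\no{E_{-1-k,-1-l}}$, and so it sends $H(\alpha)$ to $H(-\alpha-t)$. Consequently
\begin{equation}\label{dual}
H(\alpha)|_{F_{M,d}}\ \text{ and }\ H(-\alpha-t)|_{F_{-M,d}}\ \text{ have the same Jordan form.}
\end{equation}
This extends the renormalization $\alpha\mapsto-\alpha-2$ found in \cite{U1}.

\subsection{Currents and the Haldane--Shastry point}

Introduce $J_r=\sum_k\no{X_k\p_{k+r}}$, $B_r=\sum_k\no{E_{k,k+r}}$ and $\cK=\sum_kk\,\no{A_k}$. The entries of the $J_r$ are the level-1 currents of $\widehat\gl_{m|n}$, and
\begin{equation}\label{comm}
[B_r,B_s]=tr\,\delta_{r+s,0},\qquad[B_r,J_s]=-r\,\delta_{r+s,0},\qquad[B_r,\cK]=rJ_r .
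\end{equation}
Write $(J\circ J')_{ab}=\sum_c(-1)^{(|a|+|c|)(|b|+|c|)}J_{cb}J'_{ac}$. Then
\begin{equation}\label{T2}
T^{(1)}=J_0,\qquad
T^{(2)}=(1-\alpha)\cK+J_0-L_0-\tfrac12B_0+\sum_{r\ge0}\bigl(J_{-r}\circ J_r-B_{-r}J_r\bigr).
\end{equation}
To derive this, apply the identities
\[
X_kE_{ij}\p_l=E_{ij}X_k\p_l-\delta_{jk}X_i\p_l=(X_i\p_l)\circ(X_k\p_j)-\delta_{kl}E_{ij}
\]
to the two step functions in (\ref{Lax}), respectively. Let $J^W_r,B^W_r$ be the sums truncated to $W=W_\ell$, without normal ordering. One obtains
\[
\sum_{k,l}X_k\cL_{kl}\p_l=\alpha\sum_kkA_k-\sum_k(k+\ell+1)(A_k-E_{kk})+\sum_{r\ge0}\bigl(B^W_{-r}J^W_r-J^W_{-r}\circ J^W_r\bigr).
\]
On $F_{M,d}$ with $\ell$ large, the terms with $r>0$ need no truncation, and
\[
J_0^W=J_0-\ell,\quad B_0^W=B_0+t\ell,\quad \sum kA_k=\cK+\tbinom{\ell+1}2,\quad \sum kE_{kk}=L_0-\tfrac12B_0-t\tbinom{\ell+1}2 .
\]
The prefactor in (\ref{TF}) is $1+\ell u^{-1}+(\gamma+1)\binom{\ell+1}2u^{-2}+\cdots$. After substitution $\ell$ cancels, and (\ref{T2}) results.

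Now let $\alpha=0$ and $r>0$. The power sum $p_r=\sum z_i^r$ then commutes with all $D_i$, and
\[
[H_N,p_r]=r\sum_{s=1}^{r-1}p_sp_{r-s}+r(N-r)p_r .
\]
On polynomials involving only levels below $\ell-r$, the element $B^W_{-r}$ acts as $p_r$. An element of $\cA_W$ which kills all these polynomials lies in the left ideal generated by the $\p_{ak}$ with $k\ge\ell-r$, as one sees by moving all derivatives to the right. Such an element kills $F_{M,d}$ for large $\ell$. Both commutation relations therefore pass to $F$, and
\begin{equation}\label{HS}
\text{at }\alpha=0:\qquad[T(u),B_{-r}]=0,\qquad H\sum_{r>0}B_{-r}F\subset\sum_{r>0}B_{-r}F .
\end{equation}
So $T(u)$ and $H$ act on $F^{(M)}/\sum_{r>0}B_{-r}F^{(M)}$. For $m\ne n$ this quotient is the level-1 module of $\widehat{\mathfrak{sl}}_{m|n}$ obtained by removing the Heisenberg factor. This is the analogue of the Haldane--Shastry reduction of \cite{U1}; compare also \cite{Ue}.

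\section{Decomposition of $F^{(M)}$ into irreducible representations}

We first describe a filtration which exists for every $\alpha$. Then we show that, away from resonances, its quotients are irreducible and the filtration splits. Throughout the section $\ell=\lfloor d+\frac12\rfloor$ and $W=W_\ell$. We work with $T^W(u)$, which has the same submodules in $F_{M,d}$ as $T(u)$.

\subsection{A filtration by tensor products}

Refine $\preceq$ to a total order on the admissible $\nu$ of charge $M$ and energy $d$. By Section 2.3 this gives a filtration of $F_{M,d}$ invariant under $Y$ and $H$. Its quotients $\cM(\nu)$ are the spaces $F(\nu)$, on which $H=\cE(\nu)$ and $T^W(u)$ is given by (\ref{prod}). In the normalization (\ref{TF}) this reads
\begin{equation}\label{std}
T(u)=\prod_k\Bigl(\frac{u+\gamma k}{u+\gamma k-1}\Bigr)^{\theta(k<0)}\Bigl(1+\frac{A_k}{u+\xi_k}\Bigr),\qquad
\xi_k=\alpha k+t\min(k,0)+\sum_{j<k}\nu_j .
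\end{equation}
Up to a scalar factor, $\cM(\nu)$ is a tensor product of evaluation modules $S^{\nu_k}U$ and $S^{-\nu_k}U^*$.

Levels of $W$ differ by at most $2d$. The hypothesis of (B) therefore implies that
\begin{equation}\label{nonres}
\text{the sets }\ \Sigma_k=-\alpha k+\Z\quad(k\in W)\ \text{ are pairwise disjoint.}
\end{equation}

\subsection{The Gelfand--Zetlin spectrum}

We use the following results of \cite{Na,G1,G2}. Let $g_1(u),\dots,g_{m+n}(u)$ be the entries of the diagonal factor in the Gauss decomposition (lower, diagonal, upper) of $T(u)$. Their coefficients commute; they generate the Gelfand--Zetlin subalgebra. The coefficients of the quantum Berezinian
\[
Z(u)=\prod_{a=1}^ng_a(u-a+1)\prod_{i=1}^mg_{n+i}(u-n+i)^{-1}
\]
are central in $Y$. Denote by $g^W_a$ and $Z^W$ the same series formed from $T^W(u)$.

Put $N_{ak}=x_{ak}\p_{ak}$. For the single factor $1+A_k/(u+\eta_k)$, the Schur complement formula gives
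\begin{equation}\label{gk}
g_{a,k}(u)=1+\frac{(-1)^{|a|}N_{ak}}{u+\eta_k+\sum_{c<a}\bigl(N_{ck}+(-1)^{|c|}\bigr)} .
\end{equation}
This operator is diagonal on monomials. Each eigenvalue tends to $1$ at infinity and has its zero and pole in $\Sigma_k$.

On $\cM(\nu)$ the operator $g^W_a(u)$ is triangular in the monomial basis, with diagonal part $\prod_kg_{a,k}(u)$. The argument is the usual one \cite{NT,LM}. Let $\mathsf{FDE}$ be the Gauss decomposition of the leftmost factor of (\ref{prod}), and $\mathsf{F'D'E'}$ that of the product of the others. The diagonal factor of the whole product is $\mathsf{DD''D'}$, where $\mathsf D''$ is the diagonal factor of $\mathsf{EF'}$. The off-diagonal entries of $\mathsf E$ strictly raise the $\gl(U)$-weight of the top level, and $\mathsf F'$ preserves this weight. Modulo operators raising it, $\mathsf{EF'}\equiv\mathsf F'$ and so $\mathsf D''\equiv1$. Induction on the number of levels completes the argument.

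Since $N_{ak}\in\{0,1\}$ for fermionic $a$, the product over $a$ in the Berezinian telescopes. The only eigenvalue of $Z^W(u)$ on $\cM(\nu)$ is
\begin{equation}\label{Ber}
\prod_{k\in W}\frac{u+\eta_k+E_{kk}}{u+\eta_k}.
\end{equation}

Assume (\ref{nonres}). The $k$-th factor of an eigenvalue $\prod_kg_{a,k}(u)$ is recovered from its zeros and poles in $\Sigma_k$. The coefficient of $u^{-1}$ in this factor gives $N_{ak}$. Hence different monomials have different joint eigenvalues, and \emph{the Gelfand--Zetlin subalgebra has simple spectrum on $F_{M,d}$.} In the same way, (\ref{Ber}) determines $\nu$.

\subsection{Irreducibility and the decomposition}

We show that $\cM(\nu)$ is irreducible under (\ref{nonres}). For polynomial representations statements of this kind are known \cite{LM}; see also \cite{FLZ}. Our products also contain dual factors, and we give a direct proof.

Let $S\subset\cM(\nu)$ be a non-zero submodule and $\hat S=\C^{m+n}\otimes S$. Regard $T^W(u)$ as a rational function with values in the operators on $\C^{m+n}\otimes\cM(\nu)$. It preserves $\hat S$. Cut the product (\ref{prod}) at any place, $T^W(u)=G(u)G'(u)$. Let $\Sigma$ and $\Sigma'$ be the unions of the $\Sigma_k$ over the levels in $G$ and in $G'$. By (\ref{basic}),
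\[
\Bigl(1+\frac{A_k}{u+\eta_k}\Bigr)^{-1}=1-\frac{A_k}{u+\eta_k+E_{kk}-1-t}.
\]
So $G^{\pm1}$ is regular outside $\Sigma$, and $G'^{\pm1}$ is regular outside $\Sigma'$.

The Gauss decomposition shows that
\[
f(u)=\det\bigl(T^W(u)|_{\hat S}\bigr)=\prod_a\det\bigl(g^W_a(u)|_S\bigr).
\]
This is a product of eigenvalues of the $g_a^W(u)$, hence of eigenvalues of the operators (\ref{gk}). Therefore $f=f_1f_2$, where $f_1(\infty)=f_2(\infty)=1$, the zeros and poles of $f_1$ lie in $\Sigma$, and those of $f_2$ lie in $\Sigma'$.

Let $\omega$ span the top exterior power of $\hat S$, and let $G,G'$ act on the corresponding exterior power of the whole space. From $GG'\omega=f\omega$ we get
\[
f_2(u)^{-1}G'(u)\,\omega=f_1(u)\,G(u)^{-1}\omega .
\]
The left side is regular outside $\Sigma'$, and the right side is regular outside $\Sigma$. These sets are disjoint, and both sides tend to $\omega$ at infinity. So both sides equal $\omega$, which means that $G(u)$ preserves $\hat S$.

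This holds for every cut. Hence each factor of (\ref{prod}) preserves $\hat S$, and $S$ is invariant under all $x_{ak}\p_{bk}$. On one level the monomials have distinct weights and are connected by these operators, which therefore generate the full matrix algebra of that level. The graded tensor product of these algebras is $\operatorname{End}F(\nu)$. Thus $S=\cM(\nu)$.

The composition factors of $F_{M,d}$ are now the $\cM(\nu)$, each occurring once, and the central series (\ref{Ber}) separates them. Each generalized eigenspace of the Berezinian has a single composition factor. We conclude that
\begin{equation}\label{dec}
F_{M,d}=\bigoplus_\nu F_\nu,\qquad F_\nu\cong\cM(\nu),\qquad H|_{F_\nu}=\cE(\nu),
\end{equation}
the last equality following from Schur's lemma. This proves (B). For $\alpha\notin\mathbb Q$ the decomposition holds in all energies.

One consequence will be needed below. Put $N=\sum_{k\in W}E_{kk}$ and $\Pi=\sum_{k\in W}kE_{kk}$, which are scalars on $F_{M,d}$. The coefficient of $u^{-3}$ in the logarithm of (\ref{Ber}) is
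\[
\tfrac13\sum_k\bigl((\eta_k+E_{kk})^3-\eta_k^3\bigr)=\alpha^2\sum_kk^2E_{kk}+\alpha\sum_{j<l}(l-j)E_{jj}E_{ll}+\alpha N\Pi+\tfrac13N^3 .
\]
By (\ref{dec}), for $\alpha\notin\mathbb Q$ we have on $F_{M,d}$
\begin{equation}\label{centre}
[u^{-3}]\log Z^W(u)=\alpha H^W+\alpha N\Pi+\tfrac13N^3 .
\end{equation}
Both sides are polynomial in $\alpha$, so (\ref{centre}) holds for all $\alpha$. Thus, for $\alpha\neq0$, the Hamiltonian acts on $F_{M,d}$ as a central element of $Y$.

\section{Rational values of the coupling constant}

In this section $n\ge1$, $m+n\ge2$ and $\alpha\in\mathbb Q$. We exhibit Jordan blocks of $H$ on explicit subquotients, and deduce that the decomposition (\ref{dec}) breaks down.

\subsection{A resonant triple of occupation numbers}

For $\nu'\preceq\nu$, the sum of the $F(\mu)$ with $\nu'\preceq\mu\preceq\nu$ is an $H$-subquotient of $F$. Suppose that the coefficients $c_k$ of $\nu-\mu$ in (\ref{order}) equal $1$ on an interval $I$ and vanish elsewhere. Taking second differences in (\ref{En}) gives
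\begin{equation}\label{diff}
\cE(\nu)-\cE(\mu)=2\Bigl(\alpha|I|+\sum_{k\in I}E_{kk}+1\Bigr),
\end{equation}
where $E_{kk}$ is evaluated on $F(\nu)$.

Let $\alpha\ne0$. Choose a large integer $p\ge3$ with $\alpha p\in\Z$, and put
\[
e=-\alpha p-1,\qquad\kappa=\alpha(p-1)+1\ne0 .
\]
Consider three levels $j=i-1$, $i$ and $l=i+p$, occupied as follows.
\begin{itemize}
\item If $\alpha<0$, take any $i\ge1$, with $\nu_j=1$ and $\nu_i=e\ge1$.
\item If $\alpha>0$, take $i=-1$, with $\nu_j=0$ and $\nu_i=-q$, where $q=t-e\ge1$.
\end{itemize}
In both cases put $\nu_l=1$ and $\nu_k=0$ for $i<k<l$. Then $E_{ii}=e$. The levels outside $[j,l]$ play no role, and we use them to give $\nu$ any prescribed charge $M$. The occupation numbers
\[
\nu''=\nu-\epsilon_i+\epsilon_{i+1}+\epsilon_{l-1}-\epsilon_l,\qquad
\nu'=\nu-\epsilon_j+\epsilon_i+\epsilon_{l-1}-\epsilon_l
\]
are admissible. They correspond to $I=[i+1,l-1]$ and $I=[i,l-1]$. By (\ref{diff}),
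\[
\cE(\nu')=\cE(\nu),\qquad\cE(\nu'')=\cE(\nu)-2\kappa .
\]

No other admissible $\mu$ lies between $\nu'$ and $\nu$. Indeed, the coefficients $c_k$ of $\nu-\mu$ are $0$ or $1$ and vanish outside $[i,l-1]$. For $i<k<l$ we need $\mu_k=2c_k-c_{k-1}-c_{k+1}\ge0$, so $c_k=0$ forces $c_{k\pm1}=0$. Hence either all $c_k$ vanish, or $c_k=1$ on $[i+1,l-1]$.

\subsection{Jordan blocks of the Hamiltonian}

On $F(\nu)\oplus F(\nu'')\oplus F(\nu')$ the off-diagonal blocks of (\ref{HF}) are
\begin{align*}
H_{\nu''\nu}&=2(p-1)E_{l-1,l}E_{i+1,i}+2E_{i+1,l}E_{l-1,i},\\
H_{\nu'\nu''}&=2E_{i,i+1}E_{ij},\\
H_{\nu'\nu}&=2pE_{l-1,l}E_{ij}+2E_{il}E_{l-1,j}.
\end{align*}
For $v\in F(\nu)$,
\[
\bigl(H-\cE(\nu)\bigr)\Bigl(v+\frac{H_{\nu''\nu}v}{2\kappa}\Bigr)=\Theta v,\qquad
\Theta=H_{\nu'\nu}+\frac{H_{\nu'\nu''}H_{\nu''\nu}}{2\kappa},
\]
and $(H-\cE(\nu))\Theta v=0$. So $H$ has a Jordan block as soon as $\Theta\ne0$.

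Level $i+1$ is empty in $v$. The relations (\ref{basic}) therefore give
\[
H_{\nu'\nu''}H_{\nu''\nu}v=4E_{ij}\Bigl(\bigl((p-1)e-1\bigr)E_{l-1,l}+E_{l-1,i}E_{il}\Bigr)v .
\]
The terms of $\Theta$ containing $E_{l-1,l}$ cancel, because $p\kappa+(p-1)e-1=0$. What remains is
\begin{equation}\label{Theta}
\Theta v=\frac2\kappa\bigl(\kappa E_{l-1,j}+E_{ij}E_{l-1,i}\bigr)E_{il}\,v .
\end{equation}
Fix a bosonic colour $c$ and a colour $a\ne c$. We suppress the levels outside $[j,l]$.

If $\alpha<0$, take $v=x_{aj}x_{ci}^{\,e}x_{cl}\vac$. Then $\Theta v$ contains the monomial $x_{a,l-1}x_{ci}^{\,e+1}\vac$ with coefficient $2$.

If $\alpha>0$, take $v=\p_{ci}^{\,q}x_{cl}\vac$, so that $v'=E_{il}v=-q\,\p_{ci}^{\,q-1}\vac\ne0$. The bracket in (\ref{Theta}) equals $(\kappa-1)E_{l-1,j}+E_{l-1,i}E_{ij}$. The second term, applied to $v'$, can only leave a hole of colour $c$ at level $j$. Hence $\Theta v$ contains $x_{a,l-1}\p_{aj}v'$ with coefficient $2(\kappa-1)/\kappa$. This is non-zero, since $\kappa-1=\alpha(p-1)$.

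Thus $H$ is not diagonalizable on $F^{(M)}$ for any rational $\alpha\neq0$ and any $M$. By (\ref{dual}) the same is true for $\alpha=0$, provided $t\ne0$.

For $\alpha<0$ we may place $r$ copies of the above pattern on disjoint intervals $[j,l]$. Let $\nu'$ result from making all $r$ moves. The admissible occupation numbers between $\nu'$ and $\nu$ form a product of $r$ triples. For each off-diagonal term of $H$, the support of the coefficients $c_k$ is connected, so on this subquotient the term acts within one pattern. By (\ref{diff}) the diagonal terms are additive over the patterns. Hence $H-\cE(\nu)$ is a sum of $r$ operators acting in different tensor factors, each with a nilpotent Jordan block of size two. Such a sum has a Jordan block of size $r+1$. So the blocks have unbounded size for $\alpha<0$, and by (\ref{dual}) also for $\alpha>-t$.

\subsection{Failure of complete reducibility}

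Let $\alpha\ne0$. If $F^{(M)}$ were completely reducible, the centre of $Y$ would act diagonalizably on each $F_{M,d}$. By (\ref{centre}) so would $H$, contrary to what has just been shown.

Let $\alpha=0$, and consider $F_{0,1}\cong U\otimes U^*$. By (\ref{HS}), the vector $B_{-1}\vac$ spans a trivial submodule. A $Y$-linear projection onto it is a $\gl(U)$-invariant functional, and is therefore proportional to $B_1:F_{0,1}\to\C\vac$. Since $B_1B_{-1}\vac=t\vac$, this is impossible for $t=0$. For $t\neq0$, the projection would have to satisfy $B_1T^{(2)}_{ab}=0$ on $F_{0,1}$. But for $a\ne b$, (\ref{comm}) and (\ref{T2}) give on this space
\[
B_1T^{(2)}_{ab}=[B_1,T^{(2)}_{ab}]=-t\,(J_1)_{ab}\neq0 .
\]
So the submodule has no complement. Together with (B), this completes the proof of (C).

\section{Concluding remarks}

We have obtained the Yangian structure of the conformal limit for all $(m,n)$ at irrational coupling. In the presence of a bosonic colour and at least one other colour, this range cannot be enlarged. The case $m=0$ is included; it gives an action of the ordinary Yangian $Y(\gl_n)$ on the $\beta\gamma$ system.

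Several questions are not settled here. At rational $\alpha$ the filtration (\ref{std}) still gives the spectrum of $H$ and of the Berezinian, but we have not found the composition factors of the $\cM(\nu)$. We have not decomposed the Haldane--Shastry quotient for $n\ge1$, nor decided whether $H$ is diagonalizable when $\alpha=0$ and $m=n$. Finally, we expect the eigenbasis of Section 4.2 to be a degeneration of the basis of \cite{BM} where the latter is defined, but we have not proved this.

\end{document}
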